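\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\SRev}{\textnormal{\textsc{SRev}}}
\newcommand{\BRev}{\textnormal{\textsc{BRev}}}
\newcommand{\Mon}{\textnormal{\textsc{MonRev}}}
\newcommand{\AMon}{\textnormal{\textsc{AMonRev}}}
\newcommand{\MonD}{\textnormal{\textsc{MonDRev}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Sharp Revenue Bounds for Monotonic Mechanisms}
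\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mechanism for selling $k$ goods to an additive buyer is \emph{monotonic} if raising the valuation never lowers the payment. Ben Moshe, Hart, and Nisan showed that such mechanisms earn at most $k$ times the separate revenue, and at most $k$ times the bundled revenue. We prove that the optimal factor relative to the separate revenue is $(4+o(1))\,k/\ln k$. Relative to the better of the two revenues, and also relative to the revenue of allocation-monotonic mechanisms, it is $(1+o(1))\,k/\ln k$. We further determine, up to an absolute constant, the optimal joint bound for all values of the separate and bundled revenues. These results come from an exact variational formula for the worst case, valid for every $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

A seller offers $k$ goods to one buyer, whose values are additive and are drawn from a known joint distribution with arbitrary correlation. Hart and Reny (2015) discovered that, to maximize revenue, the seller may have to charge less to a buyer who values every good more. Mechanisms in which this never happens are called \emph{monotonic}. How much can they earn?

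Write $\Mon(X)$ for the maximal revenue of monotonic mechanisms from the random valuation $X$, and $\SRev(X)$ and $\BRev(X)$ for the maximal revenues from selling the goods separately and as one bundle. The main theorem of Ben Moshe, Hart, and Nisan (2022), henceforth BHN, is
\begin{equation}\label{eq:bhn}
\Mon(X)\le k\cdot\min\{\SRev(X),\BRev(X)\}.
\end{equation}
The factor $k$ is tight for $\BRev$. For $\SRev$ their examples give only $\Omega(\log k)$, and their Open Problem 2 asks for the correct factor.\footnote{Rubinstein and Weinberg (2015) had earlier derived failures of revenue monotonicity from gaps between the optimal and bundled revenues. Hart and Reny (2019) bound $\Mon/\SRev$ for two independent goods, and Hart and Nisan (2026) show that $\Mon$ is attained for integrable valuations.} We find it, including the leading constant (Theorem \ref{th:A}):

\begin{quote}
$\bullet$ \textbf{Result A.} \emph{As $k\to\infty$,}
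\[
\sup_X\frac{\Mon(X)}{\SRev(X)}=(4+o(1))\,\frac{k}{\ln k}.
\]
\end{quote}

Inequality (\ref{eq:bhn}) involves two revenues, so one may ask for the best bound in terms of both. Let $\Gamma_k(S,B)$ be the supremum of $\Mon(X)$ subject to $\SRev(X)\le S$ and $\BRev(X)\le B$. Since $\SRev\le k\cdot\BRev$, only $B\ge S/k$ is of interest. We have (Theorem \ref{th:B}):

\begin{quote}
$\bullet$ \textbf{Result B.} \emph{For all $k$ and all $B\ge S/k$,}
\[
\Gamma_k(S,B)=\Theta\left(\frac{k\cdot\min\{S,B\}}{\ln\left(1+k\cdot\min\{1,B/S\}\right)}\right).
\]
\emph{Moreover, $\Gamma_k(S,B)\sim kB/\ln(kB/S)$ when $B\le eS$ and $kB/S\to\infty$, and $\Gamma_k(S,B)\sim4kS/\ln k$ when $k\to\infty$ and $B/S\to\infty$.}
\end{quote}

Thus the bundling half of (\ref{eq:bhn}) improves as well: monotonic mechanisms can earn $\Omega(k)$ times the bundled revenue only when separate selling already does.

Behind both results is an exact formula. Call a way of writing $x_1+\dots+x_k$ as a finite sum of nondecreasing, positively homogeneous functions $f_j(x)$ a \emph{split}. Imagine that each part $f_j$ is sold at a posted price, as if it were a single good, to its own population of buyers. The parts need not be convex, whereas incentive compatibility makes the buyer's payoff convex. This turns out not to matter (Theorem \ref{th:C}):

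\begin{quote}
$\bullet$ \textbf{Result C.} \emph{For every $k$, the worst case $\Gamma_k(S,B)$ equals the maximal revenue from selling the parts of a split to populations that obey common bounds on their one-good and bundled revenues.}
\end{quote}

Open Problem 3 of BHN concerns the revenue $\AMon$ of \emph{allocation-monotonic} mechanisms, in which the allocation is nondecreasing in the valuation. They place the worst ratio $\Mon/\AMon$ between $\ln k$ and $k$. Here the leading constant is different (Theorem \ref{th:D}):

\begin{quote}
$\bullet$ \textbf{Result D.} \emph{The suprema of $\Mon/\AMon$ and of $\Mon/\max\{\SRev,\BRev\}$ are both $(1+o(1))\,k/\ln k$.}
\end{quote}

Their Open Problem 5 asks the same about the revenue $\MonD$ of deterministic monotonic mechanisms, for which their bounds are $1$ and $k$. We give a partial answer (Theorem \ref{th:E}):

\begin{quote}
$\bullet$ \textbf{Result E.} \emph{The supremum of $\Mon/\MonD$ is at least $\Omega(\sqrt k/\log k)$ and at most $(1+o(1))\,k/\ln k$.}
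\end{quote}

Several ingredients are borrowed. Placing populations of buyers at widely separated scales is the method of Briest, Chawla, Kleinberg, and Weinberg (2015) and Hart and Nisan (2019), and is used by BHN too. Our upper bound is a weighted version of the sampling argument of Katz and Trevisan (2000) for locally decodable codes: a random set is likely to contain one of many disjoint small sets. Making a smooth homogeneous function convex by adding a multiple of the Euclidean norm is a classical device in convex geometry (see Schneider 2014). Result E uses a theorem of Gallai (1967).

Section \ref{s:prelim} fixes the notation. Results A, B, and C are proved in Section \ref{s:mon}, Result D in Section \ref{s:amon}, and Result E in Section \ref{s:det}. Section \ref{s:open} states what remains undetermined.

\section{Preliminaries}\label{s:prelim}

\subsection{The Model}

We use the model of BHN. A \emph{random valuation} $X$ takes values in $\R^k_+$. Put $\sigma(x):=\sum_ix_i$, $\one:=(1,\dots,1)$, and $[t]_+:=\max\{t,0\}$. Vectors are compared coordinatewise.

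A \emph{mechanism} $\mu=(q,s)$ has a Borel allocation function $q:\R^k_+\to[0,1]^k$ and a Borel payment function $s:\R^k_+\to\R_+$. The buyer's payoff $b(x):=q(x)\cdot x-s(x)$ must satisfy $b(x)\ge0$ (IR) and $b(x)\ge q(y)\cdot x-s(y)$ (IC) for all $x,y$. Hence $s(\zero)=b(\zero)=0$, the function $b$ is convex, and
\[
q(x)\cdot(y-x)\le b(y)-b(x)\le q(y)\cdot(y-x).
\]
In particular, $b$ and $\sigma-b$ are nondecreasing.

The mechanism is \emph{monotonic} if $s$ is nondecreasing, \emph{allocation monotonic} if $q$ is nondecreasing, and \emph{deterministic} if $q$ takes values in $\{0,1\}^k$. The revenues $\Rev(X)$, $\Mon(X)$, $\AMon(X)$, and $\MonD(X)$ are the suprema of $\E[s(X)]$ over all, monotonic, allocation-monotonic, and deterministic monotonic mechanisms, respectively. For one good with random value $V$, Myerson (1981) gives
\[
\Rev(V)=\sup_{v>0}\,v\cdot\P[V\ge v].
\]
Finally, $\SRev(X):=\sum_i\Rev(X_i)$ and $\BRev(X):=\Rev(\sigma(X))$.

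For $0<S<\infty$ and $0<B\le\infty$, let
\[
\Gamma_k(S,B):=\sup\{\Mon(X):\SRev(X)\le S,\ \BRev(X)\le B\}.
\]
This function is nondecreasing in $S$ and $B$, and rescaling valuations gives $\Gamma_k(tS,tB)=t\,\Gamma_k(S,B)$ for $t>0$. Suprema of ratios are taken over $k$-good valuations with a positive and finite denominator. All constants hidden in $O(\cdot)$ and $\Theta(\cdot)$ are absolute. For real $n\ge3$ we write
\[
\err(n):=\frac{\ln\ln n}{\ln n}.
\]

\subsection{Scores and Splits}

A \emph{score} is a nondecreasing function $f:\R^k_+\to\R_+$ with $f(tx)=tf(x)$ for all $t\ge0$. A \emph{split} is a finite list of scores $(f_j)_j$, its \emph{parts}, with $\sum_jf_j=\sigma$. For example, the $k$ coordinates form a split, and so do the $k$ order statistics. Each part is Lipschitz, because both $f_j$ and $\sigma-f_j$ are nondecreasing.

\section{Revenue of Monotonic Mechanisms}\label{s:mon}

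This section proves the following three theorems. The first is the case $B=\infty$ of the second.

\begin{theorema}\label{th:A}
For every $k\ge3$,
\[
\sup_X\frac{\Mon(X)}{\SRev(X)}=\bigl(4+O(\err(k))\bigr)\frac{k}{\ln k}.
\]
\end{theorema}

\begin{theorema}\label{th:B}
Let $0<S<\infty$ and $S/k\le B\le\infty$.
\begin{description}
\item[(i)] If $n:=kB/S$ satisfies $3\le n\le ek$, then
\[
\Gamma_k(S,B)=\bigl(1+O(\err(n))\bigr)\frac{kB}{\ln n}.
\]
\item[(ii)] If $k\ge3$ and $\beta:=B/S\in[e,\infty]$, then
\[
\max\{e,\,4-2e^{5/2-\beta}\}-O(\err(k))\le\frac{\Gamma_k(S,B)}{kS/\ln k}\le\min\{\beta,4\}+O(\err(k)).
\]
\item[(iii)] In all cases, $\Gamma_k(S,B)=\Theta\bigl(kT/\ln(1+kT/S)\bigr)$, where $T:=\min\{S,B\}$.
\end{description}
\end{theorema}

\begin{theorema}\label{th:C}
For every $k\ge1$, $0<S<\infty$, and $0<B\le\infty$,
\[
\Gamma_k(S,B)=\sup\sum_j\Rev\bigl(f_j(Y^j)\bigr),
\]
where the supremum is over all splits $(f_j)_j$ and all $k$-good random valuations $(Y^j)_j$ such that
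\[
\sum_{i=1}^k\max_j\Rev(Y^j_i)\le S\quad\text{and}\quad\max_j\BRev(Y^j)\le B.
\]
\end{theorema}

We begin with the two directions of Theorem \ref{th:C}, and then bound the revenue of splits from above and from below.

\subsection{From Mechanisms to Splits}

\begin{lemma}\label{l:split}
For every random valuation $X$,
\[
\Mon(X)\le\sup\Bigl\{\sum_j\Rev(f_j(X)):(f_j)_j\text{ is a split}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $(q,s)$ be monotonic, and fix $x$. The convex function $t\mapsto b(tx)$ has derivative $q(tx)\cdot x$ for almost every $t>0$. So $b(tx)/t$, which is locally Lipschitz on $(0,\infty)$, has derivative $s(tx)/t^2\ge0$ almost everywhere. Its limits $b_0(x)$ as $t\to0$ and $b_\infty(x)$ as $t\to\infty$ therefore exist, lie in $[0,\sigma(x)]$, and satisfy
\begin{equation}\label{eq:ray}
b_\infty(x)-b_0(x)=\int_0^\infty s(tx)\,\frac{dt}{t^2}.
\end{equation}
Since $b$ and $\sigma-b$ are nondecreasing, $b_0$ and $\sigma-b_\infty$ are scores.

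Given $\delta>0$ and an integer $J\ge1$, cut the payment into layers:
\begin{align*}
f_j(x)&:=\int_0^\infty\min\{\delta,[s(tx)-(j-1)\delta]_+\}\,\frac{dt}{t^2}\qquad(j=1,\dots,J),\\
f_0(x)&:=b_0(x)+\sigma(x)-b_\infty(x)+\int_0^\infty[s(tx)-J\delta]_+\,\frac{dt}{t^2}.
\end{align*}
These functions are homogeneous by a change of variable, are nondecreasing because $s$ is, and add up to $\sigma$ by (\ref{eq:ray}). Thus they form a split. If $j\ge1$ and $s(x)\ge j\delta$, then $f_j(x)\ge\delta\int_1^\infty t^{-2}dt=\delta$. Hence
\[
\sum_j\Rev(f_j(X))\ge\sum_{j=1}^J\delta\cdot\P[s(X)\ge j\delta].
\]
The right-hand side tends to $\E[s(X)]$ as $J\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{From Splits to Mechanisms}

To turn a split into a mechanism, we cut every part into many thin slices and sell the slices in cyclic order, at rapidly increasing prices. Each full cycle adds up to a linear function. An incomplete cycle is so small that a little of the Euclidean norm makes it convex.

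\begin{proposition}\label{p:realize}
Let $(f_j)_j$ be a split, let the $Y^j$ be bounded random valuations, and let $\varepsilon>0$. There is a bounded random valuation $X$ such that
\begin{align}
\Mon(X)&\ge\sum_j\Rev(f_j(Y^j))-\varepsilon,\label{eq:r1}\\
\Rev(X_i)&\le\max_j\Rev(Y^j_i)+\varepsilon\quad\text{for every }i,\label{eq:r2}\\
\BRev(X)&\le\max_j\BRev(Y^j)+\varepsilon,\label{eq:r3}\\
\AMon(X)&\le\sum_i\max_j\E[Y^j_i]+\varepsilon.\label{eq:r4}
\end{align}
\end{proposition}

\begin{proof}
Discard the parts that vanish identically, and number the rest $1,\dots,J$. By monotonicity and homogeneity, each of them is positive on $(0,\infty)^k$. Choose prices $v_j>0$ with
\[
\sum_jv_j\,\P[f_j(Y^j)\ge v_j]\ge\sum_j\Rev(f_j(Y^j))-\varepsilon/2.
\]
We will fix, in this order, a small $\delta\in(0,1)$, a large integer $R$, a small $\gamma\in(0,1)$, and a large $M\ge2$.

\medskip\noindent\emph{(i) Smoothing.} Let the random vector $V$ have a $C^\infty$ density $\rho$ with compact support in $(0,\infty)^k$, and $\E[\sigma(V)]=1$. Put
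\[
F_j(x):=\E\bigl[f_j(x+\delta\sigma(x)V)\bigr].
\]
Then $F_j$ is a score, $F_j\ge f_j$, and $\sum_jF_j=(1+\delta)\sigma$. Also $F_j(x)\ge\delta\sigma(x)\E[f_j(V)]$, so all the ratios $F_j/F_{j'}$ are bounded on $\R^k_+\setminus\{\zero\}$. The formula
\[
F_j(x)=(\delta\sigma(x))^{-k}\int_{\R^k_+}f_j(y)\,\rho\Bigl(\frac{y-x}{\delta\sigma(x)}\Bigr)dy
\]
extends $F_j$ to a smooth homogeneous function on the open half-space $\{\sigma>0\}$.

\medskip\noindent\emph{(ii) Convexity.} Let $\kappa:=(1-\delta)/(1+\delta)$, and let $j(\nu)\in\{1,\dots,J\}$ be congruent to $\nu$ modulo $J$. With $\|\cdot\|$ the Euclidean norm, define
\[
H_\nu(x):=\delta\|x\|+\frac\kappa R\sum_{\nu'=1}^{\nu}F_{j(\nu')}(x)\qquad(\nu=0,\dots,RJ).
\]
All the summands are nondecreasing and $H_{RJ}=\delta\|\cdot\|+(1-\delta)\sigma$. Hence $\zero\le\nabla H_\nu\le\nabla H_{RJ}\le\one$ on $\R^k_+\setminus\{\zero\}$.

Up to a linear function, $H_\nu$ equals $\delta\|\cdot\|+(\kappa/R)(F_1+\dots+F_j)$ for some $0\le j<J$. At a unit vector $x\ge\zero$, the Hessian of $\|\cdot\|$ is the orthogonal projection onto $x^\perp$. The Hessian of $F_1+\dots+F_j$ is symmetric, annihilates $x$ by homogeneity, and is bounded uniformly in $x$ and $j$ by compactness. So for large $R$ the Hessian of every $H_\nu$ is positive semidefinite at all such $x$. By homogeneity and continuity, every $H_\nu$ is then convex on $\R^k_+$. With Euler's identity this gives
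\begin{equation}\label{eq:support}
\nabla H_\nu(y)\cdot x\le H_\nu(x)\quad\text{for }y\ne\zero,\text{ with equality when }x=y.
\end{equation}

\medskip\noindent\emph{(iii) The mechanism.} Say that $x$ \emph{passes} level $\nu\in\{1,\dots,RJ\}$ if $F_{j(\nu)}(x)\ge v_{j(\nu)}M^\nu$. The ratios $F_j/F_{j'}$ are bounded, so for large $M$ a valuation that passes some level passes all lower ones. Let $\nu(x)$ be the number of levels passed, and put
\[
P_\nu:=\frac\kappa R\sum_{\nu'=1}^\nu v_{j(\nu')}M^{\nu'},\qquad q(x):=\nabla H_{\nu(x)}(x),\qquad s(x):=P_{\nu(x)},
\]
with $q(\zero):=\zero$. The increment of $H_\nu(x)-P_\nu$ at level $\nu$ is nonnegative exactly when $x$ passes that level. Therefore
\[
q(x)\cdot x-s(x)=H_{\nu(x)}(x)-P_{\nu(x)}=\max_{0\le\nu\le RJ}\bigl(H_\nu(x)-P_\nu\bigr)\ge0.
\]
This is IR, and together with (\ref{eq:support}) it gives IC. The mechanism is monotonic because $\nu(x)$ is nondecreasing.

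\medskip\noindent\emph{(iv) The valuation.} For $\nu=1,\dots,RJ$, let
\begin{equation}\label{eq:X}
X=M^\nu\bigl(Y^{j(\nu)}+\gamma\one\bigr)\quad\text{with probability }M^{-\nu},
\end{equation}
and let $X=\zero$ with the remaining probability. The \emph{scale} $\nu$ is drawn independently of the $Y^j$. At scale $\nu$, with $j=j(\nu)$, the event $f_j(Y^j)\ge v_j$ implies that $X$ passes level $\nu$, and so pays at least $\kappa v_jM^\nu/R$. Every $j$ occurs at $R$ scales, so
\[
\E[s(X)]\ge\kappa\sum_jv_j\,\P[f_j(Y^j)\ge v_j].
\]
For small $\delta$ this proves (\ref{eq:r1}).

\medskip\noindent\emph{(v) The separate and bundled revenues.} Let $C$ be a constant with $\sigma(Y^j)+k\le C$ for all $j$. For $w>0$ put $w_\nu:=w/M^\nu$. Then
\[
w\,\P[X_i\ge w]=\sum_\nu w_\nu\,\P\bigl[Y_i^{j(\nu)}+\gamma\ge w_\nu\bigr].
\]
The terms with $w_\nu>C$ vanish. The first remaining term is at most $\max_j\Rev(Y^j_i)+\gamma$, and the later ones add up to at most $C/M+C/M^2+\dots=C/(M-1)$. This gives (\ref{eq:r2}). The same argument for $\sigma(X)$, with $k\gamma$ in place of $\gamma$, gives (\ref{eq:r3}).

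\medskip\noindent\emph{(vi) The allocation-monotonic revenue.} Take $M\ge C/\gamma$ and put $z^\nu:=\gamma M^\nu\one$. Every value $x$ at scale $\nu$ satisfies $z^\nu\le x\le z^{\nu+1}$. If $(q',s')$ is allocation monotonic, then IC at $x$ and IR at $z^\nu$ yield
\[
s'(x)\le s'(z^\nu)+\bigl(q'(x)-q'(z^\nu)\bigr)\cdot x\le k\gamma M^\nu+\bigl(q'(z^{\nu+1})-q'(z^\nu)\bigr)\cdot x.
\]
For each $i$, the increments $q'_i(z^{\nu+1})-q'_i(z^\nu)$ are nonnegative and add up to at most $1$. Hence
\[
\E[s'(X)]\le RJk\gamma+\sum_i\bigl(\max_j\E[Y^j_i]+\gamma\bigr).
\]
This proves (\ref{eq:r4}), since $\gamma$ is chosen after $R$.
\end{proof}

\noindent\textbf{Remark.} Only (vi) uses $\gamma>0$. In particular, (\ref{eq:r1}) holds for the valuation (\ref{eq:X}) with $\gamma=0$ and every large enough $M$.

\bigskip

\begin{proof}[Proof of Theorem \ref{th:C}]
Lemma \ref{l:split} gives ``$\le$,'' by taking every $Y^j$ to be $X$. For ``$\ge$'' we may assume that the $Y^j$ are bounded: replacing $Y^j$ by $\zero$ when $\sigma(Y^j)>C$ preserves the constraints, and recovers $\Rev(f_j(Y^j))$ as $C\to\infty$. Proposition \ref{p:realize} then gives
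\[
\Gamma_k(S+k\varepsilon,B+\varepsilon)\ge\sum_j\Rev(f_j(Y^j))-\varepsilon.
\]
As $\varepsilon\to0$ the left-hand side tends to $\Gamma_k(S,B)$, because $\Gamma_k$ is nondecreasing and homogeneous.
\end{proof}

\subsection{The Upper Bounds}

We construct one random vector $Z$ such that the revenue of every part $f$ is, up to a small error, at most $\E[f(Z)]$. Adding over the parts bounds the total revenue by about $\E[\sigma(Z)]$. The constant $4$ comes from Pareto coordinates, and the constant $1$ from exponential ones.

\begin{proposition}\label{p:upper}
Let $(n,T,c)$ be either $(k,S,4)$ or, when $B<\infty$, $(kB/S,B,1)$. If $L:=\ln n\ge22$, then
\[
\Gamma_k(S,B)\le\frac{kT}{1-n^{-1/2}}\left(\frac{c\,(1+2/L)}{L-7\ln L}+\frac2{L^2}\right).
\]
\end{proposition}

\begin{proof}
Let $\SRev(X)\le S$ and $\BRev(X)\le B$. Put
\[
r_i:=\Rev(X_i),\qquad\Lambda:=L-7\ln L>0,\qquad\lambda:=\frac{(1+2/L)T}{\Lambda},\qquad u_i:=\frac{T+nr_i}{L^2}.
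\]
Let $W_1,\dots,W_k$ be independent, with $\P[W_i\ge w]=e^{-\varphi(w)}$ for $w\ge0$, where
\[
\varphi(w):=\begin{cases}2\ln\max\{1,w/(2\lambda)\}&\text{if }c=4,\\ w/\lambda&\text{if }c=1.\end{cases}
\]
In both cases $\E[W_i]=c\lambda$ and $nS=kT$. So the vector $Z$ with $Z_i:=\max\{u_i,W_i\}$ satisfies
\[
\E[\sigma(Z)]\le ck\lambda+2kT/L^2.
\]
By Lemma \ref{l:split}, it suffices to show that every part $f$ of every split satisfies
\begin{equation}\label{eq:test}
\E[f(Z)]\ge(1-n^{-1/2})\,\Rev(f(X)).
\end{equation}

Fix a price $v>0$ with $\pi:=\P[f(X)\ge v]>0$. Let $Y$ be distributed as $\pi X$ conditional on $f(X)\ge v$. Then $f(Y)\ge v\pi$ almost surely. Since $\P[Y_i\ge w]\le\P[X_i\ge w/\pi]/\pi$, and likewise for the sum, we have
\begin{equation}\label{eq:tails}
\P[Y_i\ge w]\le r_i/w\quad\text{and}\quad\P[\sigma(Y)\ge w]\le B/w\qquad(w>0).
\end{equation}
Put $D(y):=\{i:y_i>u_i\}$. By (\ref{eq:tails}),
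\begin{equation}\label{eq:spread}
\P[i\in D(Y)]\le L^2/n\quad\text{for every }i.
\end{equation}
Call $y$ \emph{good} if $f(y)\ge v\pi$, $\sum_i\varphi(y_i)\le\Lambda$, and $|D(y)|\le2L^3$. We claim that $Y$ is good with probability at least $1/L$.

When $c=4$, (\ref{eq:tails}) gives
\[
\E\Bigl[\sum_i\varphi(Y_i)\Bigr]\le\sum_i\int_{2\lambda}^\infty\frac2w\cdot\frac{r_i}w\,dw\le\frac S\lambda=\frac{\Lambda L}{L+2}
\quad\text{and}\quad
\E\bigl[|D(Y)|\bigr]\le\sum_i\frac{r_i}{u_i}\le L^2.
\]
By Markov's inequality, $Y$ is good with probability at least $2/(L+2)-1/(2L)\ge1/L$. When $c=1$, the event $\sigma(Y)\le(1+2/L)B$ has probability at least $2/(L+2)\ge1/L$. On this event $\sum_i\varphi(Y_i)\le\Lambda$, and $|D(Y)|\le(1+2/L)L^2$ because $u_i\ge B/L^2$. The claim follows.

Now select good points $y^1,y^2,\dots$ whose sets $D(y^j)$ are pairwise disjoint (a point with an empty set may be repeated). Suppose that fewer than $n/(2L^6)$ have been selected. By (\ref{eq:spread}), the probability that $D(Y)$ meets one of their sets is less than
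\[
\frac n{2L^6}\cdot2L^3\cdot\frac{L^2}n=\frac1L,
\]
so another good point is available. We thus obtain $N\ge n/(2L^6)$ points.

The event $Z\ge y^j$ says that $W_i\ge y^j_i$ for all $i\in D(y^j)$. These $N$ events are therefore independent, and each has probability at least $e^{-\Lambda}=L^7/n$. The probability that none occurs is at most $e^{-L/2}=n^{-1/2}$. When one occurs, $f(Z)\ge v\pi$. Hence $\E[f(Z)]\ge(1-n^{-1/2})v\pi$, and the supremum over $v$ gives (\ref{eq:test}).
\end{proof}

\subsection{The Lower Bounds}

Each population in our examples consists of cyclic shifts of one sparse valuation. Its part of the split is large whenever $x$ dominates one of these shifts. For any fixed $x$, few populations have a dominated shift, which leaves room in $\sigma$ for all the parts.

\begin{proposition}\label{p:pattern}
Let $m\ge2$ and $1\le N\le k$ be integers, and let $d_1,\dots,d_m>0$. Put $a_\ell:=d_\ell+\dots+d_m$ and
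\[
a^*:=\max_\ell\,\ell a_\ell,\qquad\bar a:=\sum_\ell a_\ell=\sum_\ell\ell d_\ell,\qquad\theta:=\frac{Nm}{(m-1)^{m-1}\prod_\ell d_\ell}.
\]
Then $\Gamma_k(ka^*/N,\bar a)\ge k/(1+\theta)$. Moreover, for every $\varepsilon>0$ there is a random valuation $X$ with
\[
\Mon(X)\ge\frac k{1+\theta}-\varepsilon\quad\text{and}\quad\AMon(X)\le\frac{k\bar a}N+\varepsilon.
\]
\end{proposition}

\begin{proof}
Identify the goods with $\Z_k$. For a tuple $I=(i_1,\dots,i_m)\in\Z_k^m$, possibly with repetitions, put $I+t:=(i_1+t,\dots,i_m+t)$ and define the scores
\[
g_I(x):=\min_\ell\frac{x_{i_\ell}}{a_\ell},\qquad
\psi_I(x):=\max\Bigl\{\frac{\sigma(x)}k,\ \max_{0\le t<N}g_{I+t}(x)\Bigr\},\qquad
\psi:=k^{-m}\sum_I\psi_I.
\]

\noindent\emph{(i) The split.} We claim that $\partial\psi/\partial x_i\le(1+\theta)/k$ outside finitely many hyperplanes. Let $x$ be an interior point at which distinct linear functions among $\sigma(x)/k$ and the $x_i/a_\ell$ take distinct values. Near $x$, the function $\psi_I$ coincides either with $\sigma/k$, or with $x_{i_\ell+t}/a_\ell$ for some $\ell$ and $t$ such that $g_{I+t}(x)\ge\sigma(x)/k$. Hence, with $\chi$ denoting an indicator,
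\[
\frac{\partial\psi_I}{\partial x_i}(x)\le\frac1k+\sum_{t=0}^{N-1}\sum_{\ell=1}^m\frac1{a_\ell}\,
\chi\Bigl[i_\ell+t=i,\ \ x_{i_{\ell'}+t}\ge\frac{a_{\ell'}\sigma(x)}k\text{ for all }\ell'\ne\ell\Bigr].
\]
Let $G(w)$ be the fraction of coordinates of $x$ that are at least $w\sigma(x)/k$. When $I$ is uniform, the entries of $I+t$ are independent and uniform. Averaging over $I$ therefore gives
\begin{equation}\label{eq:grad}
\frac{\partial\psi}{\partial x_i}(x)\le\frac1k+\frac Nk\sum_{\ell=1}^m\frac1{a_\ell}\prod_{\ell'\ne\ell}G(a_{\ell'}).
\end{equation}
The function $G$ is nonincreasing, $\int_0^\infty G(w)\,dw=1$, and the intervals $(a_\ell-d_\ell,a_\ell]$ are disjoint. Thus $\sum_\ell d_\ell G(a_\ell)\le1$. By the arithmetic--geometric mean inequality,
\[
\prod_{\ell'\ne\ell}d_{\ell'}G(a_{\ell'})\le(m-1)^{-(m-1)}.
\]
Since $a_\ell\ge d_\ell$, each term of the sum in (\ref{eq:grad}) is at most $\theta/(Nm)$, which proves the claim.

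It follows that the continuous piecewise linear function $f_0:=\sigma-k\psi/(1+\theta)$ is nondecreasing. It is homogeneous, so it is a score. Together with the scores
\[
f_I:=\frac{k}{1+\theta}\,k^{-m}\psi_I\qquad(I\in\Z_k^m)
\]
it forms a split.

\medskip\noindent\emph{(ii) The populations.} Let $y^I$ have coordinates $y^I_i:=\max\{a_\ell:i_\ell=i\}$, with $\max\emptyset:=0$. Put $Y^I:=y^{I+t}$, where $t$ is uniform on $\{0,\dots,N-1\}$, and put $Y^0:=\zero$. Then $\psi_I(Y^I)\ge1$, so
\[
\sum_I\Rev(f_I(Y^I))\ge k/(1+\theta).
\]
For each $i$ and $\ell$, the event $i_\ell+t=i$ has probability at most $1/N$. Hence $\P[Y^I_i\ge w]\le|\{\ell:a_\ell\ge w\}|/N$ for $w>0$, which gives $\Rev(Y^I_i)\le a^*/N$ and $\E[Y^I_i]\le\bar a/N$. Finally, $\sigma(Y^I)\le\bar a$. Theorem \ref{th:C} and Proposition \ref{p:realize} complete the proof.
\end{proof}

We use two choices of the $d_\ell$, one for each case of Proposition \ref{p:upper}. Recall that $(j/e)^j\le j!\le e\sqrt j\,(j/e)^j$ for $j\ge1$.

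\begin{lemma}\label{l:choices}
In the notation of Proposition \ref{p:pattern}:
\begin{description}
\item[(i)] If $d_\ell=1/\ell$ for all $\ell$, then $\bar a=m$, $a^*\le1+m/e$, and $\theta\le e^2Nm^{5/2}e^{-m}$.
\item[(ii)] Let $h\ge2$ and $1\le g\le h$ be integers, let $m=2h-1$, and let
\[
d_\ell=\frac h{2\ell\max\{\ell+1,g\}}\quad(\ell<h),\qquad d_\ell=\frac1{2h}\quad(\ell\ge h).
\]
Then $a^*\le h/2$, $\bar a\le(h/2)\bigl(5/2+\ln(h/g)\bigr)$, and $\theta\le4e^4Nh^4e^{g-2h}$.
\end{description}
\end{lemma}

\begin{proof}
(i) Clearly $\bar a=m$, and $\ell a_\ell\le1+\ell\ln(m/\ell)\le1+m/e$. Next, $\theta=Nm\cdot m!/(m-1)^{m-1}$; use the upper bound on $m!$ and $(m/(m-1))^{m-1}\le e$.

(ii) For $\ell\ge h$ we have $\ell a_\ell=\ell(2h-\ell)/(2h)\le h/2$. For $\ell<h$, a telescoping sum gives
\[
a_\ell\le\frac12+\frac h2\Bigl(\frac1\ell-\frac1h\Bigr)=\frac h{2\ell}.
\]
Thus $a^*\le h/2$. Also
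\[
\bar a=\frac h2\sum_{j=2}^h\frac1{\max\{j,g\}}+\frac{3h-1}4\le\frac h2\Bigl(1+\ln\frac hg+\frac32\Bigr).
\]
When $g=1$,
\[
(m-1)^{m-1}\prod_\ell d_\ell=\frac{(2h-2)^{2h-2}(h/2)^{h-1}}{(h-1)!\,h!\,(2h)^h}=\frac{(h-1)^{2h-2}}{2h^2((h-1)!)^2}\ge\frac{e^{2h-4}}{2h^3}.
\]
For general $g$ this expression is multiplied by $\prod_{j=2}^g(j/g)\ge e^{-g}$. Since $m\le2h$, the bound on $\theta$ follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:A} and \ref{th:B}]
For either triple $(n,T,c)$ of Proposition \ref{p:upper}, and all $n\ge3$,
\[
\Gamma_k(S,B)\le\bigl(c+O(\err(n))\bigr)\,kT/\ln n.
\]
Indeed, this follows from that proposition when $n\ge e^{22}$, and from (\ref{eq:bhn}) otherwise. The upper bounds in (i) and (ii) follow.

\emph{Lower bound in (i).} Use Lemma \ref{l:choices} (i) with $N:=\min\{k,\lfloor n\rfloor\}$ and $m:=\lceil\ln n+4\ln\ln n\rceil$. Then $\theta=O(1/\ln n)$. Since $n\le eN$,
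\[
ka^*/N\le(ek/n)(1+m/e)=(m+e)S/B.
\]
Proposition \ref{p:pattern}, rescaled by $B/(m+e)$, gives
\[
\Gamma_k(S,B)\ge\frac{kB}{(m+e)(1+\theta)}\ge\bigl(1-O(\err(n))\bigr)\frac{kB}{\ln n}.
\]

\emph{Lower bound in (ii).} The constant $e$ comes from (i) and $\Gamma_k(S,B)\ge\Gamma_k(S,eS)$. For the other constant, let $\eta:=e^{5/2-\beta}\in[0,1)$, and use Lemma \ref{l:choices} (ii) with
\[
N:=k,\qquad h:=\Bigl\lceil\frac{\ln k+5\ln\ln k+2}{2-\eta}\Bigr\rceil,\qquad g:=\max\{1,\lceil\eta h\rceil\}.
\]
Then $a^*\le h/2$ and $\bar a\le\beta h/2$. Since $2h-g\ge\ln k+5\ln\ln k$, we have $\theta=O(1/\ln k)$. Proposition \ref{p:pattern}, rescaled by $2S/h$, gives
\[
\Gamma_k(S,B)\ge\frac{2kS}{h(1+\theta)}\ge\bigl(4-2\eta-O(\err(k))\bigr)\frac{kS}{\ln k}.
\]
This proves (ii), and $\beta=\infty$ gives Theorem \ref{th:A}.

\emph{Part (iii).} Let $n_0$ be a large absolute constant, and suppose first that $kT/S\ge n_0$. If $B\le S$, apply (i). If $B>S$, apply (i) and (ii) to the two ends of $\Gamma_k(S,S)\le\Gamma_k(S,B)\le\Gamma_k(S,\infty)$.

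Now suppose that $1\le kT/S<n_0$. The upper bound is (\ref{eq:bhn}). Proposition \ref{p:pattern} with $m=2$ and $N=d_1=d_2=1$ gives $\Gamma_k(2k,3)\ge k/3$. Rescaling by $S/(3k)$ yields $\Gamma_k(S,B)\ge S/9\ge kT/(9n_0)$.
\end{proof}

\noindent\textbf{Remark.} The valuations used for the lower bounds have finite support, but their values span a very wide range. The mechanisms are randomized, and are monotonic on all of $\R^k_+$.

\section{Allocation-Monotonic Mechanisms}\label{s:amon}

Allowing bundling as an alternative to separate selling lowers the leading constant from $4$ to $1$. Allowing all allocation-monotonic mechanisms lowers it no further.

\begin{theorema}\label{th:D}
For every $k\ge3$, both
\[
\sup_X\frac{\Mon(X)}{\max\{\SRev(X),\BRev(X)\}}\quad\text{and}\quad\sup_X\frac{\Mon(X)}{\AMon(X)}
\]
equal $\bigl(1+O(\err(k))\bigr)\,k/\ln k$.
\end{theorema}

\begin{proof}
The first supremum is $\Gamma_k(1,1)$, which is given by Theorem \ref{th:B} (i). Posting prices for the separate goods, or for the bundle, is allocation monotonic, so the second supremum is at most the first. Conversely, use Proposition \ref{p:pattern} and Lemma \ref{l:choices} (i) with $N=k$ and $m=\lceil\ln k+4\ln\ln k\rceil$. As $\varepsilon\to0$, they show that the second supremum is at least $k/(m(1+\theta))$, where $\theta=O(1/\ln k)$.
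\end{proof}

\section{Deterministic Monotonic Mechanisms}\label{s:det}

Within the class of monotonic mechanisms, randomization can increase the revenue by a power of $k$.

\begin{theorema}\label{th:E}
For every $k\ge3$,
\[
\frac{\sqrt k}{36+48\log_2k}\le\sup_X\frac{\Mon(X)}{\MonD(X)}\le\bigl(1+O(\err(k))\bigr)\frac k{\ln k}.
\]
\end{theorema}

For a deterministic mechanism, regard $q(x)$ as a set of goods and put $p(A):=\inf\{s(x):q(x)\supseteq A\}\in[0,\infty]$. This is the canonical deterministic pricing function of BHN, and it is nondecreasing. IC gives $b(x)\ge\sum_{i\in A}x_i-p(A)$ for every $A$. For $A=\{i\in q(x):x_i>0\}$ we have $p(A)\le s(x)$, so equality holds. Hence:
\begin{quote}
$(*)$ The payment $s(x)$ equals $p(A)$ for some subset $A$ of the support of $x$ that maximizes $\sum_{i\in A}x_i-p(A)$.
\end{quote}
Write $p_{ij}$ for $p(\{i,j\})$. The next lemma is a variant of Corollary 7.3 of BHN that needs no assumption on tie breaking.

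\begin{lemma}\label{l:triangle}
Let the mechanism be deterministic and monotonic, and let $i,j,\ell$ be distinct goods. If $p_{i\ell}<p_{ij}$ then $p_{j\ell}\le2p_{ij}$.
\end{lemma}

\begin{proof}
Otherwise $p_{ij}$ is finite, and there is $w$ with $p_{ij}<w<p_{j\ell}-p_{ij}$. Let $x$ and $y$ equal $(2w,w,0)$ and $(2w,w,2w)$ on the goods $(i,j,\ell)$, and vanish elsewhere. At $x$, the set $\{i,j\}$ yields a payoff above $2w$ and its proper subsets do not, so $s(x)=p_{ij}$ by $(*)$. At $y$, the set $\{i,\ell\}$ yields $4w-p_{i\ell}>3w$. The set $\{i,j,\ell\}$ yields at most $5w-p_{j\ell}<4w-p_{i\ell}$, and the other subsets yield at most $3w$. So $s(y)=p_{i\ell}<s(x)$, although $y\ge x$.
\end{proof}

We also use the following theorem of Gallai (1967); see Gy\'arf\'as and Simonyi (2004). \emph{If the edges of a complete graph on at least two vertices are colored so that no triangle has three distinct colors, then the vertices can be partitioned into at least two nonempty classes so that the edges between different classes use at most two colors in total.}

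\bigskip

\begin{proof}[Proof of Theorem \ref{th:E}]
The upper bound follows from Theorem \ref{th:D}, since $\MonD\ge\max\{\SRev,\BRev\}$.

For the lower bound, take the split and the populations in the proof of Proposition \ref{p:pattern} with $m=2$, $N=k$, and $d_1=d_2=\sqrt k$. Thus $\theta=2$ and $\bar a=3\sqrt k$. Let $X$ be the valuation (\ref{eq:X}) with $\gamma=0$. By the remark after Proposition \ref{p:realize}, we can have $\Mon(X)\ge k/4$ and $\sqrt M\ge\max\{RJ,2^{k^2}\}$. We ignore the scales that belong to $Y^0=\zero$, where nothing is paid. At any other scale $\nu$ we have $\sigma(X)\le\bar aM^\nu$, and the positive coordinates of $X$ are $\{i,i+c_\nu\}$, where $c_\nu\in\Z_k$ is fixed and $i$ is uniform.

Fix a deterministic monotonic mechanism, and consider the disjoint intervals $U_\nu:=(\bar aM^{\nu-1/2},\bar aM^\nu]$. By IR, a payment at scale $\nu$ lies in $U_\nu$ or below it. Payments below their intervals contribute at most $RJ\bar a/\sqrt M\le\bar a$ to the revenue. Call $(\nu,i)$ \emph{marked} if $c_\nu\ne0$ and $p_{i,i+c_\nu}\in U_\nu$, and let $Q$ be the number of marked pairs. By $(*)$, a payment in $U_\nu$ at scale $\nu$ requires that $(\nu,i)$ be marked, or that $p(\{i\})$ or $p(\{i+c_\nu\})$ lie in $U_\nu$. The price of each single good lies in at most one interval, so
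\begin{equation}\label{eq:det}
\E[s(X)]\le\bar a\,(1+2+Q/k).
\end{equation}

It remains to bound $Q$. The gap between $U_\nu$ and $U_{\nu+1}$ contains $k^2$ disjoint intervals of the form $(z,2z]$. Choose one, $(z_\nu,2z_\nu]$, that contains no price $p_{ij}$. Color each edge $\{i,j\}$ by the number of points $z_\nu$ that are smaller than $p_{ij}$. Edges priced in different intervals $U_\nu$ then have different colors. A triangle with three colors would, after relabeling, satisfy $p_{i\ell}<p_{ij}\le z_\nu$ and $p_{j\ell}>2z_\nu$ for some $\nu$. Lemma \ref{l:triangle} excludes this.

Apply Gallai's theorem to the set of goods, then to each class, and so on down to singletons. For a marked $(\nu,i)$, consider the step that separates $i$ from $i+c_\nu$. One of these two goods falls into a class of at most half the size of the set being partitioned; charge $(\nu,i)$ to that good. In one step a good receives at most four charges, as there are at most two values of $\nu$, and two values of $i$ for each. A good is charged in at most $\log_2k$ steps. Hence $Q\le4k\log_2k$, and (\ref{eq:det}) gives $\MonD(X)\le3\sqrt k\,(3+4\log_2k)$. Comparing this with $\Mon(X)\ge k/4$ proves the lower bound.
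\end{proof}

\section{Open Problems}\label{s:open}

Three questions are not settled here.

\begin{enumerate}
\item The leading constant of $\Gamma_k(S,B)$ when $B/S$ is a fixed finite number greater than $e$. The lower constant in Theorem \ref{th:B} (ii) is always at least $88\%$ of the upper one.
\item The value of $\Gamma_k(1,\infty)$ for a given $k\ge3$, and its second-order term as $k\to\infty$. Theorem \ref{th:C} characterizes it, but not in closed form.
\item The order of the worst ratio $\Mon/\MonD$, which by Theorem \ref{th:E} lies between $\sqrt k/\log k$ and $k/\log k$.
\end{enumerate}

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\leftmargin 1.8em \itemindent -1.8em \itemsep 0pt}
\item Ben Moshe, R., S. Hart, and N. Nisan (2022), ``Monotonic Mechanisms for Selling Multiple Goods,'' arXiv:2210.17150.
\item Briest, P., S. Chawla, R. Kleinberg, and S. M. Weinberg (2015), ``Pricing Lotteries,'' \emph{Journal of Economic Theory} 156, 144--174.
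\item Gallai, T. (1967), ``Transitiv orientierbare Graphen,'' \emph{Acta Mathematica Academiae Scientiarum Hungaricae} 18, 25--66.
\item Gy\'arf\'as, A. and G. Simonyi (2004), ``Edge Colorings of Complete Graphs without Tricolored Triangles,'' \emph{Journal of Graph Theory} 46, 211--216.
\item Hart, S. and N. Nisan (2019), ``Selling Multiple Correlated Goods: Revenue Maximization and Menu-Size Complexity,'' \emph{Journal of Economic Theory} 183, 991--1029.
\item Hart, S. and N. Nisan (2026), ``Existence of Optimal Mechanisms for Selling Multiple Goods: An Elementary Proof,'' arXiv:2601.01607.
\item Hart, S. and P. J. Reny (2015), ``Maximal Revenue with Multiple Goods: Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics} 10, 893--922.
\item Hart, S. and P. J. Reny (2019), ``The Better Half of Selling Separately,'' \emph{ACM Transactions on Economics and Computation} 7; arXiv:1712.08973.
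\item Katz, J. and L. Trevisan (2000), ``On the Efficiency of Local Decoding Procedures for Error-Correcting Codes,'' \emph{Proceedings of STOC 2000}, 80--86.
\item Myerson, R. B. (1981), ``Optimal Auction Design,'' \emph{Mathematics of Operations Research} 6, 58--73.
\item Rubinstein, A. and S. M. Weinberg (2015), ``Simple Mechanisms for a Subadditive Buyer and Applications to Revenue Monotonicity,'' arXiv:1501.07637.
\item Schneider, R. (2014), \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press.
\end{list}

\end{document}
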